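\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the limit theorem for passage times of Esscher transformed branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explosive continuous state branching process $Z$ can be approximated by conservative processes $Z^{(n)}$ through Esscher transforms of its branching mechanism. Chaumont and Lamoureux determined when the passage times of $Z^{(n)}$ above growing levels converge in law. They identified the limit as $\zeta+c$, where $\zeta$ is the explosion time of $Z$ and $c\in[0,\infty]$ is a constant. We prove their theorem in about one page, by bounding the tail of a passage time from both sides with the Laplace transform of the process at a single time. Then we recover their results on $L^1$ and almost sure convergence in a stronger form. Convergence holds in every $L^p$, $p<\infty$, as soon as $c<\infty$, and it holds almost surely whenever $c=0$.
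\end{abstract}

\noindent{\bf Keywords} Continuous state branching process, explosion time, Esscher transform, first passage time, maximal inequality

\section{Introduction}

Grey's integral test \cite{gr} decides whether a continuous state branching process (CSBP) can reach $\infty$ in finite time. The way in which this happens has been studied more recently, also for nonlinear CSBPs. Li \cite{li} computed mean explosion times, Li and Zhou \cite{lz} obtained the speed of explosion, and Li, Foucart and Zhou \cite{lfz} treated regularly varying mechanisms.

Chaumont and Lamoureux \cite{cl} approach explosion through conservative processes $Z^{(n)}$ which are coupled with the explosive process $Z$ and converge to it. Their main limit theorem, \cite[Theorem 3.1]{cl}, says when the passage times of $Z^{(n)}$ above the levels $k/h(n)$, $k>0$, have a common limit in law. Its proof goes through five lemmas. It uses the coupling, the quasi-left-continuity of L\'evy processes, a result of \cite{lz} on the ratio between a L\'evy process and its running supremum, and an exponential randomization of the level which must then be removed. Their $L^1$ and almost sure results, \cite[Theorems 3.3 and 3.4]{cl}, rest in addition on the Wiener--Hopf factorization and on scale functions. (All numbers and comparisons refer to the first arXiv version of \cite{cl}.)

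The proof given here uses none of these tools. If $\sigma_v$ is the passage time above $v$ of a supercritical CSBP, then for all small $\lambda>0$,
\[
\e_x(e^{-\lambda Z_t})-e^{-\lambda v}\le\p_x(\sigma_v>t)\le e^{\lambda v}\,\e_x(e^{-\lambda Z_t})\,.
\]
The first bound is accurate when $\lambda v$ is large and the second when $\lambda v$ is small. For the processes $Z^{(n)}$, multiplying $\lambda$ by a constant has no effect on the limit of the Laplace transform. So both bounds can be made accurate, and the theorem follows. We also find that convergence for one value of $k$ is enough, a point raised in \cite{cl}. The coupling is needed only for the stronger modes of convergence, which we obtain from Doob's inequality applied in the index $n$.

The model, the coupling and the limit theorem are due to \cite{cl}. So is the observation that constant factors in $\lambda$ do not matter: the deterministic Steps 1 and 2 of Subsection \ref{pweak} condense Lemma 4.2 and the first part of Lemma 4.4 of \cite{cl}. The inequality above comes from a routine stopping argument, in the spirit of the exponential martingales of \cite{gr}. What is new is that it replaces the whole probabilistic part of the original proof. No result of \cite{cl} is assumed.

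Section \ref{prel} collects the classical facts that we use and describes the coupling. The results are stated in Section \ref{res} and proved in Section \ref{proofs}.

\section{CSBPs and their Esscher transforms}\label{prel}

\subsection{Classical facts on CSBPs}

Under $\p_x$, let $X$ be a L\'evy process with no negative jumps, started at $x$, such that $\e_x(e^{-\lambda X_t})=e^{-\lambda x-t\phi(\lambda)}$ for $\lambda\ge0$, where
\begin{equation}\label{lk}
\phi(\lambda)=b\lambda-\tfrac12s^2\lambda^2+\int_{(0,\infty)}\big(1-e^{-\lambda y}-\lambda y\ind_{\{y<1\}}\big)\,\pi(dy)\,.
\end{equation}
The function $\phi$ is concave, smooth on $(0,\infty)$ and vanishes at $0$. We assume that $\phi'(0+)\in(0,\infty]$ and set $\rho=\sup\{\lambda:\phi(\lambda)\ge0\}\in(0,\infty]$, so that $\phi>0$ on $(0,\rho)$. The following facts can be found in \cite{gr} and \cite[Chapters 8 and 12]{ky}.

The CSBP $Z$ with branching mechanism $-\phi$ is a c\`adl\`ag strong Markov process on $[0,\infty]$, absorbed at $0$ and $\infty$, with $\e_x(e^{-\lambda Z_t})=e^{-xu_t(\lambda)}$ for $\lambda>0$. When $0<\lambda<\rho$, the map $t\mapsto u_t(\lambda)$ is the increasing bijection from $[0,\infty)$ onto $[\lambda,\rho)$ given by
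\begin{equation}\label{flow}
\int_\lambda^{u_t(\lambda)}\frac{du}{\phi(u)}=t\,.
\end{equation}
We write $\sigma_v=\inf\{t:Z_t\ge v\}$ and $\zeta=\inf\{t:Z_t=\infty\}$, with $\inf\emptyset=\infty$.

The next facts will only serve in Subsection \ref{pstrong}. Let $x>0$. Lamperti's transformation realizes $Z$ as the process $X$, stopped at its first hitting time $\tau$ of $0$, and time changed by the inverse of $t\mapsto\int_0^tdr/X_r$. Almost surely $X_t/t\to\phi'(0+)$, and up to null sets,
\begin{equation}\label{surv}
A:=\{\inf\nolimits_tX_t>0\}=\{\tau=\infty\}=\{Z_t\to\infty\}\,,\qquad\p_x(A)=1-e^{-\rho x}\,.
\end{equation}
Outside $A$, we have $\sup_tZ_t=\sup_{t\le\tau}X_t<\infty$. On $A$, with $\tau_v=\inf\{t:X_t\ge v\}$,
\begin{equation}\label{clock}
\sigma_v=\int_0^{\tau_v}\frac{dt}{X_t}\qquad\mbox{and}\qquad\zeta=\int_0^\infty\frac{dt}{X_t}\,.
\end{equation}

\subsection{The coupled family}\label{coupling}

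Let $(\varepsilon_n)_{n\ge0}$ be positive numbers decreasing to $0$, and define the Esscher transforms
\[
\phi_n(\lambda)=\phi(\lambda+\varepsilon_n)-\phi(\varepsilon_n)\,,\qquad\lambda\ge0\,.
\]
They are again of the form (\ref{lk}). As in \cite{cl}, we discard the first terms if necessary, so that $\phi'(\varepsilon_0)>0$. The facts above then apply to each $\phi_n$, and we denote the corresponding objects by $\rho_n$, $u^{(n)}_t$, $X^{(n)}$, $Z^{(n)}$, $\sigma^{(n)}_v$ and $A_n$. By concavity and continuity, $\phi_n\uparrow\phi$ uniformly on compact sets, and hence $\rho_n\uparrow\rho$.

Here is the coupling of \cite[Theorem 2.3]{cl}. By (\ref{lk}),
\[
(\phi_{n+1}-\phi_n)(\lambda)=s^2(\varepsilon_n-\varepsilon_{n+1})\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})(e^{-\varepsilon_{n+1}y}-e^{-\varepsilon_ny})\,\pi(dy)
\]
is the exponent of a subordinator $S^{(n)}$. Take $X^{(0)},S^{(0)},S^{(1)},\dots$ independent and put $X^{(n+1)}=X^{(n)}+S^{(n)}$. The sum $\sum_nS^{(n)}_t$ is a.s.\ finite, since its Laplace transform $e^{-t(\phi-\phi_0)(\lambda)}$ tends to $1$ as $\lambda\downarrow0$. Its remainders are nondecreasing in $t$. Hence $X^{(n)}$ increases, uniformly on compact time intervals, to a L\'evy process $X$ with exponent $\phi$. The processes $Z^{(n)}$ and $Z$ are the Lamperti transforms of $X^{(n)}$ and $X$.

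\section{On the passage times of the sequence $(Z^{(n)})$}\label{res}

\subsection{Setting of the problem}

From now on we assume Grey's explosion condition $\int_{0+}du/|\phi(u)|<\infty$. It forces $\phi'(0+)=\infty$. By (\ref{flow}),
\[
F(y)=\int_0^y\frac{du}{\phi(u)}
\]
is an increasing homeomorphism from $[0,\rho)$ onto $[0,\infty)$, and $u_t(\lambda)\to F^{-1}(t)$ as $\lambda\downarrow0$. Thus $\p_x(\zeta>t)=\p_x(Z_t<\infty)=e^{-xF^{-1}(t)}$. In particular, $\{\zeta<\infty\}=A$ a.s.\ when $x>0$. More generally, for $c\in[0,\infty]$ and $t\ge0$,
\begin{equation}\label{law}
\p_x(\zeta+c>t)=e^{-x\ell_c(t)}\,,\qquad\mbox{where}\quad\ell_c(t):=F^{-1}\big((t-c)^+\big)\,.
\end{equation}
We fix a sequence $h(n)>0$ tending to $0$, not necessarily monotone, and study the passage times of $Z^{(n)}$ above levels of order $1/h(n)$. Limits are taken in $[0,\infty]$.

\subsection{Convergence in law}\label{sweak}

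The following statement is \cite[Theorem 3.1]{cl}, with assertion 4 added.

\begin{theorem}\label{main}
These four assertions are equivalent.
\begin{itemize}
\item[$1.$] For every $x\ge0$ and $k>0$, $\sigma^{(n)}_{k/h(n)}$ converges in law under $\p_x$, and the limit does not depend on $k$.
\item[$2.$] For every $y\in(0,\rho)$, $\lim_n\int_{h(n)}^ydu/\phi_n(u)$ exists.
\item[$3.$] For every $t\ge0$, $l_t(h):=\lim_nu^{(n)}_t(h(n))$ exists.
\item[$4.$] For some $x>0$ and some $k>0$, $\sigma^{(n)}_{k/h(n)}$ converges in law under $\p_x$.
\end{itemize}
If they hold, there is a constant $c(h)\in[0,\infty]$ such that, for all $x,k,y,t$ as in $1$--$3$,
\[
\sigma^{(n)}_{k/h(n)}\xrightarrow{(d)}\zeta+c(h)\,,\qquad
\int_{h(n)}^y\frac{du}{\phi_n(u)}\to F(y)+c(h)\,,\qquad
l_t(h)=F^{-1}\big((t-c(h))^+\big)\,.
\]
In particular, $t\mapsto l_t(h)$ is continuous, nondecreasing and $[0,\rho)$-valued, $l_0(h)=0$, and $c(h)=\sup\{t\ge0:l_t(h)=0\}$.
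\end{theorem}

Following \cite{cl}, we write $h\in\mathcal Z$ when these assertions hold, and $h\in\mathcal Z_0$ when moreover $c(h)=0$.

\subsection{Convergence in $L^p$ and almost sure convergence}\label{sstrong}

Fix $x>0$, set $\sigma_n=\sigma^{(n)}_{1/h(n)}$, and use the convention $\infty\times0=0$.

\begin{theorem}\label{lp}
Let $h\in\mathcal Z$ with $c(h)<\infty$, and let $1\le p<\infty$. Then $\sigma_n\ind_{\{\sigma_n<\infty\}}$ belongs to $L^p(\p_x)$ for all $n$, and converges in $L^p(\p_x)$ to $(\zeta+c(h))\ind_{\{\zeta<\infty\}}$.
\end{theorem}

The case $c(h)=0$, $p=1$ is \cite[Theorem 3.3]{cl}. It was suggested in \cite{cl} that a positive shift $c(h)$ is visible only in law. Theorem \ref{lp} shows that it persists in $L^p$.

\begin{theorem}\label{as}
The sequence $\sigma_n\ind_{\{\sigma_n<\infty\}}$ converges $\p_x$-a.s.\ to $\zeta\ind_{\{\zeta<\infty\}}$ if and only if $h\in\mathcal Z_0$.
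\end{theorem}

\begin{corollary}\label{cor}
This almost sure convergence holds if $\limsup_n\phi(\varepsilon_n)/\phi(\varepsilon_n+h(n))<1$.
\end{corollary}

The corollary contains \cite[Theorem 3.4]{cl}, where these ratios are required to be summable. We do not decide whether the convergence in Theorem \ref{lp} is almost sure when $0<c(h)<\infty$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main} (convergence in law)}\label{pweak}

\begin{lemma}\label{key}
For all $x,t\ge0$, $v>0$ and $0<\lambda<\rho_n$,
\[
e^{-xu^{(n)}_t(\lambda)}-e^{-\lambda v}\le\p_x(\sigma^{(n)}_v>t)\le e^{\lambda v}e^{-xu^{(n)}_t(\lambda)}\,.
\]
\end{lemma}

\begin{proof}
We omit the index $n$. On $\{\sigma_v>t\}$ we have $Z_t<v$. Hence $\ind_{\{\sigma_v>t\}}\le e^{\lambda v}e^{-\lambda Z_t}$, which gives the upper bound. On $\{\sigma_v\le t\}$ we have $Z_{\sigma_v}\ge v$ and $u_{t-\sigma_v}(\lambda)\ge\lambda$. So the strong Markov property gives the lower bound:
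\[
\e_x(e^{-\lambda Z_t})\le\p_x(\sigma_v>t)+\e_x\big(e^{-Z_{\sigma_v}u_{t-\sigma_v}(\lambda)}\ind_{\{\sigma_v\le t\}}\big)\le\p_x(\sigma_v>t)+e^{-\lambda v}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta\in(0,\rho_0/2)$ and, for $n$ large, set
\[
c_n=\int_{h(n)}^\theta\frac{du}{\phi_n(u)}-F(\theta)\,.
\]
Since $\phi_n\le\phi$, we have $c_n\ge-F(h(n))\to0$. So the limit points of $(c_n)$ lie in $[0,\infty]$.

\smallskip
{\it Step 1.} For all $a>0$ and $y\in(0,\rho)$,
\begin{equation}\label{int}
\int_{ah(n)}^y\frac{du}{\phi_n(u)}=F(y)+c_n+o(1)\,.
\end{equation}
Indeed, $\int_\theta^ydu/\phi_n(u)\to F(y)-F(\theta)$ by uniform convergence. Moreover $\phi_n(u)\ge u\phi'(\varepsilon_n+u)$ by concavity, so that for $n$ large,
\[
\bigg|\int_{ah(n)}^{h(n)}\frac{du}{\phi_n(u)}\bigg|\le\frac{|\log a|}{\phi'(\varepsilon_n+(1+a)h(n))}\longrightarrow0\,.
\]
In particular, assertion 2 is equivalent to the convergence of $(c_n)$.

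\smallskip
{\it Step 2.} Suppose that $c_n\to c\in[0,\infty]$. Then for all $a>0$ and $t\ge0$,
\begin{equation}\label{ulim}
u^{(n)}_t(ah(n))\longrightarrow\ell_c(t)\,.
\end{equation}
Indeed, let $y\in(0,\rho)$ and let $n$ be large. By (\ref{flow}), $u^{(n)}_t(ah(n))<y$ if and only if the integral in (\ref{int}) exceeds $t$. This integral tends to $F(y)+c$, which is larger than $t$ if $y>\ell_c(t)$ and smaller than $t$ if $y<\ell_c(t)$.

\smallskip
{\it Step 3.} Still assuming $c_n\to c$, apply Lemma \ref{key} with $v=k/h(n)$ and $\lambda=ah(n)$. By (\ref{ulim}),
\[
e^{-x\ell_c(t)}-e^{-ak}\le\liminf_n\p_x\big(\sigma^{(n)}_{k/h(n)}>t\big)\le\limsup_n\p_x\big(\sigma^{(n)}_{k/h(n)}>t\big)\le e^{ak}e^{-x\ell_c(t)}\,.
\]
Let $a\to\infty$ in the first inequality and $a\to0$ in the last. In view of (\ref{law}), $\sigma^{(n)}_{k/h(n)}$ converges in law to $\zeta+c$. Thus assertion 2 implies 1, 3, 4 and the stated formulas, with $c(h)=c$.

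\smallskip
{\it Step 4.} Conversely, let $c$ be any limit point of $(c_n)$. Along a subsequence, Steps 2 and 3 give $u^{(n)}_t(h(n))\to\ell_c(t)$ and $\sigma^{(n)}_{k/h(n)}\to\zeta+c$ in law. Now $c=\sup\{t\ge0:\ell_c(t)=0\}$ is determined by $\ell_c$, hence also, by (\ref{law}), by the law of $\zeta+c$ under any one $\p_x$ with $x>0$. So under assertion 3 or 4 the sequence $(c_n)$ has a single limit point, which is assertion 2. Finally, 1 implies 4.
\end{proof}

\subsection{Proofs of the results of Subsection \ref{sstrong}}\label{pstrong}

\subsubsection{Almost sure convergence}

The next proof uses an exponential Chebyshev bound with a time dependent parameter, a device familiar from the study of lower functions of subordinators \cite{fp}. Doob's inequality makes the bound uniform in $n$.

\begin{lemma}\label{path}
Almost surely under $\p_x$, we have $\ind_{\{\sigma_n<\infty\}}=\ind_{\{\zeta<\infty\}}$ for all large $n$, and $\liminf_n\sigma_n\ge\zeta$. If $h\in\mathcal Z$ and $c:=c(h)<\infty$, then also $\limsup_n\sigma_n\le\zeta+c$ a.s.
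\end{lemma}

\begin{proof}
Outside $A$, the inequality $X^{(n)}\le X$ gives $\sup_tZ^{(n)}_t\le\sup_{t\le\tau}X_t<\infty$, so that $\sigma_n=\infty=\zeta$ for large $n$. The events $A_n\subset A$ increase and $\p_x(A_n)\to\p_x(A)$ by (\ref{surv}). We may therefore work on $A_N$ for some $N$. There, for $n\ge N$, (\ref{clock}) reads
\[
\sigma_n=\int_0^{T_n}\frac{dt}{X^{(n)}_t}<\infty\,,\qquad\mbox{where}\quad T_n=\inf\{t:X^{(n)}_t\ge1/h(n)\}\,.
\]
Since $X^{(n)}\le X$, we have $T_n\to\infty$ and $\sigma_n\ge\int_0^{T_n}dt/X_t\to\zeta$.

For the upper bound, fix $\beta\in(0,1)$ and put $m=\phi'(\varepsilon_0)$. Given $t\ge1$, let $\lambda=t^{-\beta}$ and
\[
B_t=\big\{\lambda X^{(n)}_t\le\beta t\phi_n(\lambda)\mbox{ for some }n\ge0\big\}\,.
\]
By the construction in Subsection \ref{coupling}, $n\mapsto\exp\big(-\lambda(X^{(n)}_t-x)+t\phi_n(\lambda)\big)$ is a positive martingale with mean $1$. On $B_t$ its supremum is at least $\exp((1-\beta)t\phi_0(\lambda))$. Doob's maximal inequality gives
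\[
\p_x(B_t)\le\exp\big(-(1-\beta)\,t\,\phi_0(t^{-\beta})\big)\,.
\]
As $t\phi_0(t^{-\beta})\sim mt^{1-\beta}$, Fubini's theorem shows that $\int_1^\infty\ind_{B_t}\,dt<\infty$ a.s.

Recall that $X^{(n)}_t\ge X^{(0)}_t\sim mt$ as $t\to\infty$. This implies $T_n\le2/(mh(n))$, and hence $T_n^{-\beta}\ge h(n)$, for large $n$. It also allows us to take $T\ge1$ so large that $T^{-\beta}<\rho_0$ and $X^{(0)}_t\ge1$ for $t\ge T$. Then for all $n$ and $t\ge T$,
\[
\frac1{X^{(n)}_t}\le\ind_{B_t}+\frac{t^{-1-\beta}}{\beta\,\phi_n(t^{-\beta})}\,.
\]
Integrating over $[T,T_n]$ and substituting $u=t^{-\beta}$, we get for large $n$,
\[
\sigma_n\le\int_0^T\frac{dt}{X^{(n)}_t}+\int_T^\infty\ind_{B_t}\,dt+\frac1{\beta^2}\int_{h(n)}^{T^{-\beta}}\frac{du}{\phi_n(u)}\,.
\]
As $n\to\infty$, the first term tends to $\int_0^Tdt/X_t\le\zeta$ by dominated convergence, and the last one tends to $\beta^{-2}(F(T^{-\beta})+c)$ by (\ref{int}). Let $T\to\infty$, and then $\beta\uparrow1$ along a sequence.
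\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
If $h\in\mathcal Z_0$, apply Lemma \ref{path} with $c=0$. Conversely, the stated convergence and the first claim of that lemma give $\sigma_n\to\zeta$ a.s. So assertion 4 of Theorem \ref{main} holds, and $c(h)=0$ by (\ref{law}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check that $h\in\mathcal Z_0$, as in \cite[Lemma 4.7]{cl}. Choose $y>0$ such that $\phi$ increases on $[0,2y]$. There is $q<1$ such that, for large $n$ and $u\in[h(n),y]$, we have $\phi(\varepsilon_n)\le q\phi(\varepsilon_n+u)$, and hence $\phi_n(u)\ge(1-q)\phi(u)$. By dominated convergence, $\int_{h(n)}^ydu/\phi_n(u)\to F(y)$. So $c_n\to0$ by (\ref{int}).
\end{proof}

\subsubsection{Convergence in $L^p$}

\begin{lemma}\label{tail}
If $h\in\mathcal Z$ and $c(h)<\infty$, there are $C,\kappa\in(0,\infty)$ such that $\p_x(t<\sigma_n<\infty)\le Ce^{-\kappa t}$ for all $n\ge0$ and $t\ge0$.
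\end{lemma}

\begin{proof}
Put $v=1/h(n)$, $r=\rho_n$ and $\lambda=h(n)\wedge\theta$, so that $\lambda v\le1$ and $\lambda<r/2$. By (\ref{surv}) and the Markov property, first at time $\sigma_n$ and then at time $t$,
\[
(1-e^{-rv})\,\p_x(t<\sigma_n<\infty)\le\p_x(t<\sigma_n,\,A_n)\le\e_x\Big(\big(1-e^{-rZ^{(n)}_t}\big)\ind_{\{Z^{(n)}_t<v\}}\Big)\,.
\]
For $z<v$ we have $1-e^{-rz}\le2(1-e^{-rz/2})\le2e\,(e^{-\lambda z}-e^{-rz})$, and the last expression is nonnegative for all $z\ge0$. Also $\e_x(e^{-rZ^{(n)}_t})=\p_x(A_n^c)=e^{-rx}$, and $1-e^{-rv}$ is bounded away from $0$ uniformly in $n$. It is therefore enough to bound
\[
w(t)=e^{-xu}-e^{-xr}\,,\qquad\mbox{where}\quad u=u^{(n)}_t(\lambda)\,.
\]
By (\ref{flow}), $u\in[\theta,r)$ as soon as $t\ge t_0:=\sup_j\int_{h(j)\wedge\theta}^\theta dz/\phi_j(z)$, and $t_0<\infty$ because $c(h)<\infty$. For such $u$,
\[
\phi_n(u)\ge\delta\min(1,r-u)\,,
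\]
with $\delta>0$ independent of $n$. Indeed, if $\rho<\infty$, concavity on $[\theta,r]$ allows $\delta=\phi_0(\theta)/\rho$. If $\rho=\infty$, then $\phi_n$ is nondecreasing and we take $\delta=\phi_0(\theta)$. Since $w(t)\le e^{-xu}\min(1,x(r-u))$, we obtain for $t\ge t_0$,
\[
w'(t)=-xe^{-xu}\phi_n(u)\le-\kappa\,w(t)\,,\qquad\kappa:=\delta\,(1\wedge x)\,.
\]
As $w\le1$, it follows that $w(t)\le e^{-\kappa(t-t_0)}$ for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
We argue as in Scheff\'e's lemma. Let $D_n=e^{-\zeta-c(h)}-e^{-\sigma_n}$. Then $\e_x(D_n)\to0$ by Theorem \ref{main}, and $\e_x(D_n^+)\to0$ by Lemma \ref{path} and dominated convergence. Hence $\e_x|D_n|=2\e_x(D_n^+)-\e_x(D_n)\to0$. Together with the first claim of Lemma \ref{path}, this shows that $\sigma_n\ind_{\{\sigma_n<\infty\}}\to(\zeta+c(h))\ind_{\{\zeta<\infty\}}$ in probability. By Lemma \ref{tail}, the $p$-th powers of the variables $\sigma_n\ind_{\{\sigma_n<\infty\}}$ are uniformly integrable, so the convergence holds in $L^p(\p_x)$.
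\end{proof}

\end{document}
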